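# Four-dimensional polytopes of fatness arbitrarily close to 13

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct convex 4-polytopes whose fatness tends to 13 and whose complexity tends to 24. The previous records, 9 and 16, were set by Ziegler's projected products of polygons.

## 1. Introduction

Let $P$ be a 4-polytope other than the simplex, with $f_i$ faces of dimension $i$ and $f_{03}$ vertex–facet incidences. Its *fatness* and *complexity* [EKZ, Z1] are
$$\operatorname{fat}(P)=\frac{f_1+f_2-20}{f_0+f_3-10},\qquad \operatorname{cx}(P)=\frac{f_{03}-20}{f_0+f_3-10}.$$
How large they can be is the central question about the cone of $f$-vectors of 4-polytopes.

Joswig and Ziegler [JZ] reached fatness $5-\varepsilon$. Eppstein, Kuperberg and Ziegler [EKZ] exceeded $5.048$, and Paffenholz [P] reached $6-\varepsilon$. Ziegler [Z2] then projected deformed products of polygons to $\mathbb R^4$ and obtained
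$$(f_0,f_1,f_2,f_3;f_{03})/f_3\longrightarrow(0,4,5,1;16),$$
hence fatness $9-\varepsilon$ and complexity $16-\varepsilon$. Sanyal and Ziegler [SZ] analysed these polytopes completely. To my knowledge the two bounds have not been improved; Hinman [H] lists this construction as the state of the art.

**Theorem 1.** *There is a sequence of convex 4-polytopes with $f_3\to\infty$ and*
$$(f_0,f_1,f_2,f_3;f_{03})/f_3\longrightarrow(0,6,7,1;24).$$
*In particular, for every $\varepsilon>0$ some 4-polytope has fatness greater than $13-\varepsilon$ and complexity greater than $24-\varepsilon$.*

Whether fatness is bounded remains open.

The proof has three parts.

- Section 2 turns a suitable closed polygonal surface into a polytope by stacking many parallel copies of it. This is a convex version of the surface-times-path construction of fat spheres in [EKZ].
- Section 3 builds such surfaces from a *seed* by a product operation, modelled on the deformed products of [AZ, Z2]. Each boundary vertex of the seed costs a quarter of a quadrilateral.
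- Section 4 constructs the seed. In [Z2] the role of the seed is played by a polygon, which has one edge per boundary vertex. Our seed has many large faces that share edges, and asymptotically $3/2$ edges per boundary vertex. Its repeated folding is in the spirit of [MSW, RZ].

All proofs are self-contained. We write $dg$ for the linear part of an affine map $g$.

## 2. Meshes

Consider finitely many *vertices* $v$ with positions $p_v\in\mathbb R^4$, and a set of distinct convex polygons, called *faces*, whose corners are among these vertices. The sides of the faces are the *edges*.

A field of vectors $\xi_v\in\mathbb R^4$ is *parallel* if $\xi_v-\xi_w\in\mathbb R(p_v-p_w)$ for every edge $vw$. On each face, a parallel field is constant modulo the directions of that face. For any point $o$, the field $o-p_v$ is parallel.

Given a field $\xi$, we say that an affine function $g$ *exposes* a set $S$ of vertices if
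$$g(p_v)=dg(\xi_v)=0\quad(v\in S),\qquad g(p_v)>0\quad(v\notin S).$$
Faces and edges are identified with their vertex sets.

**Definition.** A *mesh* is such a system, together with a parallel field $\xi$, satisfying:

- **(M1)** Every vertex lies in a face, and every edge lies in one or two faces. Edges lying in one face are *boundary edges*. Every vertex lies on either two boundary edges (a *boundary vertex*) or none.
- **(M2)** For every face $F$ and $v\in F$, the vector $\xi_v$ is not parallel to the plane of $F$.
- **(M3)** Every face $F$ is exposed by an affine function $H_F$.

These conditions force distinct vertices to have distinct positions. A mesh is *closed* if it has no boundary edges. We write $\mathsf v,\mathsf e,\mathsf f,\mathsf b$ for the numbers of vertices, edges, faces and boundary vertices, and put $\mathsf i=\mathsf v-\mathsf b$.

**Lemma 2.** *For every closed mesh there are 4-polytopes $P_m$ with*
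$$(f_0,f_1,f_2,f_3;f_{03})=m\,(\mathsf v,\ \mathsf v+\mathsf e,\ \mathsf e+\mathsf f,\ \mathsf f;\ 4\mathsf e)+O(1)\qquad(m\to\infty).$$

*Proof.* No face $F$ contains all the vertices, since the function exposing a second face would then vanish on all of $F$. So the centroid $o$ of the vertices has $H_F(o)>0$ for every $F$. Fix a small $s_*>0$, and let $P_m$ be the convex hull of the points
$$p_v(s)=p_v+s\xi_v+s^2(o-p_v),\qquad s\in\{0,s_*/m,2s_*/m,\dots,s_*\}.$$

For a face $F$ there is an affine map $Q=(Q_1,Q_2):\mathbb R^4\to\mathbb R^2$ with $Q_2=H_F/H_F(o)$ and $Q(p_v(s))=(s,s^2)$ for $v\in F$. For consecutive values $s,s'$, consider
$$Q_2-(s+s')Q_1+ss'.$$
It equals $(s''-s)(s''-s')$ at $p_v(s'')$ for $v\in F$. At the remaining points it is positive, provided $s_*$ is small; this choice does not depend on $m$. The function therefore supports a face spanned by two copies of $F$. These copies lie in distinct parallel planes, and their edge vectors are positive multiples of those of $F$. So this face is a facet, and it is a prism over $F$.

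We have found $m\mathsf f$ facets. Let $0<s<s_*$. Each 2-face through $p_v(s)$ of one of these prisms lies in a second one, because the mesh is closed. The facets at a vertex of a polytope are connected through the 2-faces at that vertex. Hence no other facet contains $p_v(s)$.

All further faces of $P_m$ are spanned by the $2\mathsf v$ points with $s\in\{0,s_*\}$, so they contribute $O(1)$. Counting the faces and vertices of the prisms gives the formula. ∎

## 3. Building closed meshes from a seed

### 3.1 Ports and seeds

From now on, boundary edges are coloured *in* and *out*, with one of each colour at every boundary vertex.

**Definition.** A *port system* on a mesh consists of a partition of the boundary vertices into *ports*, with no boundary edge joining different ports; two parallel fields $\chi^C,\zeta^C$ on the whole mesh for each port $C$; and a function $B_e$ exposing each boundary edge $e$. For every port $C$ we require:

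- **(P1)** $dH_F(\chi^C_v)>0$ for every face $F$ and $v\in F$.
- **(P2)** For a boundary edge $e$ and $v\in e$, the number $dB_e(\chi^C_v)$ is zero if $e\subset C$ and positive otherwise.
- **(P3)** For a boundary edge $e\subset C$ and $v\in e$, the number $dB_e(\zeta^C_v)$ is positive if $e$ is an in-edge and negative if $e$ is an out-edge.

**Example.** Use coordinates $y_1,\dots,y_4$. The square with vertices $(\pm1,\pm1,0,0)$ is a mesh with one port. Take
$$\xi=(0,0,1,0),\qquad \chi=(0,0,0,1),\qquad \zeta=(-y_1,y_2,0,0),\qquad H=y_4.$$
The functions $1\pm y_1$ expose the in-edges, and $1\pm y_2$ expose the out-edges.

For seeds we use coordinates $(t,u,\alpha,\beta)$. Let $\pi$ be the projection to $(t,u)$, and let $\mathbf e_\beta=(0,0,0,1)$.

**Definition.** A *seed* is a mesh $W$ with a nonempty set $\partial W$ of boundary vertices, together with a partition of its in-edges into *groups*, a parallel field $\chi^\gamma$ for each group $\gamma$, and a function $B_e$ exposing each boundary edge $e$. We require:

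- **(S1)** The $\beta$-coefficient of each $H_F$ is positive. That of $B_e$ is positive for in-edges and negative for out-edges.
- **(S2)** $dH_F(\chi^\gamma_v)>0$ for $v\in F$. For $v\in e$, the number $dB_e(\chi^\gamma_v)$ is zero if $e$ is an out-edge or belongs to $\gamma$, and positive otherwise.
- **(S3)** For each $v\in\partial W$ we have $\pi\xi_v\ne0$, and $\{v\}$ is exposed by a function $D_v$ of $(t,u)$ alone. This function has positive $u$-coefficient, and $dD_v(\chi^\gamma_v)>0$ for all $\gamma$.
- **(S4)** For an out-edge $e$ of a face $F$, let $E_e=B_e+\omega H_F$, with $\omega>0$ chosen to make the $\beta$-coefficient zero. Then $E_e$ has positive $\alpha$-coefficient.

Replace the coordinate $\beta$ by $\beta-M\alpha$ with $M$ large. This preserves (S1)–(S4), and lets us also assume:

- **(S5)** $B_e$ has positive $\alpha$-coefficient for each in-edge $e$.

One more property follows from the definition:

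- **(S6)** Let $v\in\partial W$ have in-edge $e'$ and out-edge $e=vv'$. Let $L_v=B_{e'}+\omega B_e$, with $\omega>0$ chosen to make the $\beta$-coefficient zero. Then $L_v$ has negative $\alpha$-coefficient.

To see this, note that $L_v,E_e,D_v$ vanish at $p_v$, and their linear parts vanish on the independent vectors $\xi_v,\mathbf e_\beta$. As $E_e$ and $D_v$ are independent, $L_v=c_1E_e+c_2D_v$. Evaluating at $p_{v'}$ gives $c_2>0$. If $\gamma$ is the group of $e'$, then $dL_v$ vanishes on $\chi^\gamma_v$, while $dE_e$ and $dD_v$ are positive on it. Hence $c_1<0$.

### 3.2 Inserting a seed at a port

**Lemma 3.** *Let $U$ be a mesh with a port system, $C$ a port, and $W$ a seed. There is a mesh $U'$ with a port system such that*
$$\mathsf b'=\mathsf b_W\mathsf b_U,\qquad \mathsf i'=\mathsf b_W\mathsf i_U+|C|\,\mathsf i_W,$$
$$\mathsf e'=\mathsf b_W\mathsf e_U+|C|\,\mathsf e_W,\qquad \mathsf f'=\mathsf b_W\mathsf f_U+|C|\,(\mathsf f_W+\mathsf b_W/4).$$
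*For each port $C'\ne C$ of $U$, the set $\partial W\times C'$ is a port of $U'$.*

*Proof.* Write $\chi=\chi^C$ and $\zeta=\zeta^C$, and let $o$ be the centroid of the vertices of $U$. For a vertex $w$ of $U$ and small $\varepsilon>0$, define the linear map
$$A_w(t,u,\alpha,\beta)=\varepsilon t\,\xi_w+\varepsilon^2u\,\chi_w+\varepsilon^3\alpha\,\zeta_w+\varepsilon^4\beta\,(o-p_w).$$
Since the four fields are parallel,
$$\operatorname{im}(A_w-A_{w'})\subset\mathbb R(p_w-p_{w'})\quad\text{for every edge }ww'.\tag{1}$$

The vertices of $U'$ are the pairs $(v,w)$ of a vertex of $W$ and a vertex of $U$ with $v\in\partial W$ or $w\in C$. Put
$$p_{v,w}=p_w+A_wp_v,\qquad \xi_{v,w}=A_w\xi_v.$$
There are three kinds of faces:

- $v\times G$, for $v\in\partial W$ and a face $G$ of $U$;
- $F\times w$, for a face $F$ of $W$ and $w\in C$;
- the quadrilaterals $e'\times e$, for an out-edge $e'$ of $W$ and an in-edge $e\subset C$.

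The boundary edges are the $e'\times w$ with $e'$ an in-edge of $W$, and the $v\times e$ with $e$ a boundary edge of $U$ other than an in-edge in $C$. They inherit their colours. Condition (M1) and the four counts follow.

The *old ports* are the sets $\partial W\times C'$ for $C'\ne C$, with the fields $\chi^{C'}_w$ and $\zeta^{C'}_w$. For each group $\gamma$ of $W$ there is also a *new port*. It is the product of the vertex set of $\gamma$ with $C$, and its fields are $A_w\chi^\gamma_v$ and $\zeta_w$. All these fields, and $\xi_{v,w}$, are parallel by (1). It remains to construct the exposing functions and check the conditions.

*Step 1: the sets $v\times X$, where $X$ is a face of $U$ or a boundary edge in a port $C'\ne C$.*

Let $g_X$ be $H_X$ or $B_X$, respectively. If $X$ is a face, let $\Lambda$ be its plane of directions. If $X$ is an edge, let $\Lambda$ be spanned by its direction and $\chi^{C'}_w$, where $w\in X$. By (M2), (P1) and (P2), $\Lambda$ is 2-dimensional, $\ker dg_X=\Lambda\oplus\mathbb R\xi_w$, and $dg_X(\chi_w)>0$.

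So there is an affine map $Q=(Q_1,Q_2)$ to $\mathbb R^2$ such that, for all $w\in X$,
$$Q(p_w)=0,\qquad \ker dQ=\Lambda,\qquad dQ(\xi_w)=(1,0),\qquad dQ(\chi_w)=(0,1).$$
Here $Q_2$ is a positive multiple of $g_X$. By (1),
$$dQ\circ A_w=\operatorname{diag}(\varepsilon,\varepsilon^2)\,\pi_\varepsilon,$$
where $\pi_\varepsilon=\pi+O(\varepsilon)$ does not depend on $w\in X$.

Since $\pi\xi_v\neq0$, we can choose affine functions $D_v^\varepsilon\to D_v$ on $\mathbb R^2$ with $D^\varepsilon_v(\pi_\varepsilon p_v)=dD^\varepsilon_v(\pi_\varepsilon\xi_v)=0$. Put
$$g=\varepsilon^2D^\varepsilon_v(\varepsilon^{-1}Q_1,\varepsilon^{-2}Q_2).$$
For $w\in X$ we have $g(p_w+A_wy)=\varepsilon^2D_v^\varepsilon(\pi_\varepsilon y)$. As $\varepsilon\to0$, the function $g$ tends to a positive multiple of $g_X$, so it is positive at the vertices with $w\notin X$. By (S3), $g$ exposes $v\times X$, and $dg$ is positive there on every field $A_w\chi_v^\gamma$. If $X$ is an edge in $C'$, then $dg(\chi^{C'}_w)=0$.

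If $X$ is a face, the edge vectors of $v\times X$ are positive multiples of those of $X$, so $v\times X$ is a convex polygon. Condition (M2) holds for it because $\pi_\varepsilon\xi_v\ne0$.

*Step 2: the faces $F\times w$ and the in-edges $e'\times w$.*

Let $w\in C$, and let $I$ and $O$ be the functions exposing its in-edge and out-edge. Their linear parts vanish on the independent vectors $\xi_w,\chi_w$. They have opposite signs on $\zeta_w$, and both are positive on $o-p_w$. Thus $A_w$ is invertible.

For an affine function $g$, define
$$g^w(y)=g\big(A_w^{-1}(y-p_w)\big).$$
Suppose $g$ has positive $\beta$-coefficient. Then $\varepsilon^4g^w$ tends to a function that vanishes at $p_w$, is positive at $o$, and has linear part zero on $\xi_w,\chi_w,\zeta_w$. This limit is a combination of $I$ and $O$ with positive coefficients, so it is positive at every other vertex of $U$.

Hence $H_F^w$ exposes $F\times w$, and $B_{e'}^w$ exposes $e'\times w$ for each in-edge $e'$. Convexity and (M2) for $F\times w$ are inherited from $W$.

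*Step 3: the quadrilaterals, and the out-edges $v\times e$ with $e\subset C$.*

Let $e=ww'$ be a boundary edge in $C$, and put $z=p_{w'}-p_w$. The limit function in Step 2 is positive at $p_{w'}$. So in the basis $\xi_w,\chi_w,\zeta_w,o-p_w$, the last coefficient of $z$ is positive. Consequently $\varepsilon^4A_w^{-1}z$ tends to a positive multiple of $\mathbf e_\beta$.

Suppose $g_1,g_2$ have $\beta$-coefficients of opposite signs. For small $\varepsilon$ there is then $\omega_\varepsilon>0$ such that $g=g_1+\omega_\varepsilon g_2$ satisfies $dg^w(z)=0$. By (1), $g^w=g^{w'}$. As $\varepsilon\to0$, $g$ tends to the combination with zero $\beta$-coefficient; let $c$ be the $\alpha$-coefficient of that limit. Evaluating at $p_w$ and on the basis $\xi_w,\chi_w,\zeta_w,z$ shows that
$$\varepsilon^3g^w\longrightarrow\frac{c}{dB_e(\zeta_w)}\,B_e.\tag{2}$$

If $e$ is an in-edge, take $(g_1,g_2)=(B_{e'},H_F)$, where $e'$ is an out-edge of a face $F$ of $W$. Then $g$ exposes $e'$ in $W$, and the multiple in (2) is positive by (S4) and (P3). So $g^w$ exposes $e'\times e$.

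If $e$ is an out-edge, let $g_1,g_2$ be the functions exposing the in-edge and out-edge at $v\in\partial W$. Then $g$ exposes $\{v\}$, and the multiple in (2) is positive by (S6) and (P3). So $g^w$ exposes $v\times e$.

Finally, let $e'=vv'$ be an out-edge of $W$. By (S3), the vectors $p_{v'}-p_v$, $\xi_v$ and $\mathbf e_\beta$ are independent. Hence $A_w(p_{v'}-p_v)$, $A_w\xi_v$ and $z$ are independent for small $\varepsilon$. The sides $v\times e$ and $v'\times e$ are positive multiples of $z$. So $e'\times e$ is a convex trapezoid satisfying (M2).

*Step 4: the port conditions.*

After positive rescaling, every function in Step 1 tends to $g_X$. Every function in Steps 2 and 3 tends to a nonzero nonnegative combination of functions $B_e$ with $e\subset C$. So all the strict inequalities for the old ports follow from (P1)–(P3) in $U$. The required equalities were noted in Step 1.

For the new ports, (P1) and (P2) were checked in Step 1 for the functions defined there. For the other functions they follow from (S2) and the identity $dg^w(A_w\chi_v^\gamma)=dg(\chi_v^\gamma)$. Finally, $dg^w(\zeta_w)$ has the sign of the $\alpha$-coefficient of $g$, so (P3) follows from (S5) and (S6). ∎

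### 3.3 Closing the ports

**Lemma 4.** *Let $U$ be a mesh with a port system, and $C$ a port. There is a mesh with $2\mathsf v$ vertices, $2\mathsf e+|C|$ edges and $2\mathsf f+|C|$ faces. It has a port system whose ports are the sets $\{\pm1\}\times C'$ for $C'\ne C$.*

*Proof.* For $\sigma=\pm1$, give the vertex $(\sigma,w)$ the position $p_w+\varepsilon\sigma\xi_w$ and the vector $\varepsilon\sigma\xi_w+\varepsilon^2\chi^C_w$. The faces are the two copies of each face of $U$, and the trapezoids $\{\pm1\}\times e$ for the boundary edges $e\subset C$. The other ports keep their fields. All the fields are parallel, and (M1) holds.

Step 1 of the previous proof handles the copied faces and the remaining boundary edges. Apply it with the planar points $(\sigma,0)$, the vectors $(\sigma,1)$, and the functions $D_\sigma=u-\sigma t+1$.

The trapezoid over $e$ is exposed by $B_e$. It satisfies (M2) because the direction of $e$, $\xi_w$ and $\chi_w^C$ are independent. It satisfies (P1) by (P2) in $U$. The other port conditions follow as in Step 4. ∎

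**Proposition 5.** *For every seed $W$ there are closed meshes whose vectors $(\mathsf v,\mathsf e,\mathsf f)$, suitably scaled, converge to*
$$(\mathsf i_W,\ \mathsf e_W,\ \mathsf f_W+\mathsf b_W/4).$$

*Proof.* Start with the square. In one *round*, apply Lemma 3 successively to each port present at the start of the round, identifying an untouched port $C'$ with $\partial W\times C'$.

An insertion preserves the share $|C'|/\mathsf b$ of each untouched port. It increases $(\mathsf i,\mathsf e,\mathsf f)/\mathsf b$ by $|C|/\mathsf b$ times
$$\Delta=(\mathsf i_W,\ \mathsf e_W,\ \mathsf f_W+\mathsf b_W/4)/\mathsf b_W.$$
The shares sum to 1. So after $R$ rounds, $(\mathsf v,\mathsf e,\mathsf f)/\mathsf b=(1,1,\tfrac14)+R\Delta$.

Now close all the ports by Lemma 4. If there are $k$ of them, the resulting closed mesh has counts $2^k(\mathsf v,\ \mathsf e+\mathsf b/2,\ \mathsf f+\mathsf b/2)$. Let $R\to\infty$. ∎

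## 4. The seed

**Proposition 6.** *Let $r\ge2$, let $n\ge4$ be even, and put $K=2^r-1$. There is a seed with*
$$\mathsf f=n^K,\qquad \mathsf i=rn^{K-1},\qquad \mathsf e=rn^K+\mathsf b,\qquad 2\le\frac{\mathsf b}{rn^K}\le 2+\frac4r+\frac4n.$$

We first construct $n^K$ planes that meet along many lines. We then cut a convex polygon out of each plane. All boundary vertices will lie over the parabola $u=t^2$.

### 4.1 The planes

Take a complete binary tree with $K$ nodes, numbered $1,\dots,K$ so that parents precede their children. Assign the numbers $z_i\in\{5,10,\dots,5K\}$ to the nodes from left to right. Thus the left subtree of $i$ gets values below $z_i$, and the right subtree gets values above $z_i$. Put
$$\mu_i=t-z_i,\qquad \lambda_i=u-2z_it+z_i^2-2=\mu_i^2-2+(u-t^2).$$

The faces will be indexed by $a\in\{0,\dots,n-1\}^K$. Write $\sigma_i=(-1)^{a_i}$. Take a small $\varepsilon>0$ and a variable $s$. Starting from $\theta_{K+1}=s$ and $h_{K+1}=0$, define
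$$\theta_i=a_i+\varepsilon\sigma_i\theta_{i+1},\qquad h_i=\lambda_i\,(a_i^2+2\varepsilon\sigma_ia_i\theta_{i+1})+\varepsilon\mu_i\theta_{i+1}+\varepsilon^2h_{i+1}.$$
These depend only on $a_i,\dots,a_K$, and are affine in $s$. The quotients $g_i=\partial_sh_i/\partial_s\theta_i$ are affine functions of $(t,u)$, with
$$g_i=2a_i\lambda_i+\sigma_i\mu_i+\varepsilon\sigma_ig_{i+1},\qquad g_{K+1}=0.$$
Define
$$\mathcal H_a(s)=\beta+\theta_1\alpha+h_1,\qquad H_a=\mathcal H_a(0),\qquad T_a=\alpha+g_1,$$
$$\tau_a=\theta_1(0),\qquad m_a=1/\partial_s\theta_1.$$
Thus $T_a=m_a\,\partial_s\mathcal H_a$. The plane $\Sigma_a=\{H_a=T_a=0\}$ projects bijectively to the $(t,u)$-plane.

For each $i$ we can write
$$\mathcal H_a(s)=\varepsilon^{2(i-1)}(X+Y\theta_i+h_i),\tag{3}$$
where $(t,u,X,Y)$ are affine coordinates on $\mathbb R^4$ depending only on $\varepsilon$ and $a_1,\dots,a_{i-1}$. For $i=1$ take $(X,Y)=(\beta,\alpha)$. The induction step is the identity
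$$X+Y\theta_i+h_i=(X+Ya_i+\lambda_ia_i^2)+\varepsilon\big(\sigma_i(Y+2a_i\lambda_i)+\mu_i\big)\theta_{i+1}+\varepsilon^2h_{i+1}.$$

On $\Sigma_a$ we have $Y=-g_i$ and $X=-Ya_i-\lambda_ia_i^2+O(\varepsilon)$. Suppose $a'$ first differs from $a$ in position $i$, and put $d=a_i'-a_i$. Then, as affine functions of $(t,u)$,
$$\varepsilon^{-2(i-1)}H_{a'}\big|_{\Sigma_a}=\lambda_id^2-\sigma_i\mu_id+O(\varepsilon).\tag{4}$$

### 4.2 Hubs, spokes and tips

An *$i$-row* is a set of $n$ indices that differ only in position $i$. Fix one, and label its members by $j=a_i$, with $\sigma=(-1)^j$. Put
$$\theta=\theta_{i+1}(0),\qquad \psi=\mu_i+\varepsilon g_{i+1},\qquad \Phi=X+\varepsilon\mu_i\theta+\varepsilon^2h_{i+1}(0).$$
Then $(\lambda_i,\psi,Y,\Phi)$ are affine coordinates that do not depend on $j$. By (3), up to nonzero factors independent of $j$, the functions $H_j$ and $\partial_s\mathcal H_j$ are
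$$\Phi+Y(j+\varepsilon\sigma\theta)+\lambda_i(j^2+2\varepsilon\sigma j\theta)\qquad\text{and}\qquad \psi+\sigma(Y+2j\lambda_i).\tag{5}$$

The origin of these coordinates lies on all $n$ planes of the row. Call it the *hub* of the row. A suitable vector $\xi$ along the $\psi$-axis satisfies
$$dH_a(\xi)=0,\qquad dT_a(\xi)=m_a\tag{6}$$
for all $a$ in the row. Assign this vector to the hub.

If $j$ and $k$ have opposite parity, substitution in (5) shows that $\Sigma_j$ and $\Sigma_k$ both contain the line
$$\psi=\sigma(k-j)\lambda_i,\qquad Y=-(j+k)\lambda_i,\qquad \Phi=\big(jk+\varepsilon\sigma\theta(k-j)\big)\lambda_i.$$
We use this line for the $n$ cyclically consecutive pairs. The table gives the limit of its projection as $\varepsilon\to0$, and a point where that limit crosses the parabola transversally.

| pair | limiting line | chosen crossing | side |
|---|---|---|---|
| $\{j,j+1\}$, $j$ even | $\mu_i=\lambda_i$ | $\mu_i=2$ | right |
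| $\{j,j+1\}$, $j$ odd | $\mu_i=-\lambda_i$ | $\mu_i=-2$ | left |
| $\{0,n-1\}$ | $\mu_i=(n-1)\lambda_i$ | the one with $-2<\mu_i<-1$ | left |

For small $\varepsilon$, the line has a point over the parabola near the chosen crossing. Call this point the *tip*, and call the segment from the hub to the tip the *spoke*. A spoke and its tip *belong* to the two indices of the pair. A hub belongs to all $n$ indices of its row. Each index in the row has one left spoke and one right spoke. The projection of the hub tends to $(z_i,z_i^2+2)$.

For small $\varepsilon$ the following two properties hold.

**(A)** *$H_{a'}$ is positive at each hub or tip that does not belong to $a'$.*

Suppose the point comes from an $i$-row. Choose an index $a$ to which it belongs, with $a_i=a'_i$ if possible, and otherwise with $a_i$ minimal. Let $k$ be the first position where $a$ and $a'$ differ, and apply (4) at position $k$.

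If $k\ne i$, then in the limit $|\mu_k|\ge3$ and $\lambda_k\ge\mu_k^2-2>|\mu_k|$. So the main term of (4) is positive.

If $k=i$, the point is a tip. The main term is then either $2d(d-1)$ with $d\notin\{0,1\}$, or $\lambda_id(d-n+1)$ with $\lambda_i<0$ and $0<d<n-1$. Both are positive.

**(B)** *Let a tip belong to $a$ and $a'$. Let $y=\pm(1,2t)$ be the tangent vector of the parabola there, with sign $+$ for a right tip and $-$ for a left tip. Let $y_a$ be its lift to the directions of $\Sigma_a$. Then $dH_{a'}(y_a)>0$.*

For either order of $a,a'$, the main term of (4) is a positive multiple of $\lambda_i-\mu_i$, $\lambda_i+\mu_i$ or $(n-1)\lambda_i-\mu_i$, according to the line of the table. Substituting $\lambda_i=\mu_i^2-2$ and differentiating proves (B).

**Separating the tips.** By (A), the tips are distinct points of $\mathbb R^4$, but their projections may coincide. Fix $\varepsilon$. Replace the coordinate $t$ by $t+\varrho\,\varphi(\alpha,\beta)$, with $\varphi$ affine and $\varrho$ small. Move each tip along its line so that it lies over the parabola in the new coordinates.

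Suppose a tip had first coordinate $t_0$, and its projected spoke had slope $k$. Then $k\ne2t_0$ by transversality, and $k\neq0$ because $z_i\ge5$. The new first coordinate of the tip is
$$t_0+\varrho\,\varphi(\text{tip})\,\frac{k}{k-2t_0}+O(\varrho^2).$$
Tips with equal projections differ in $(\alpha,\beta)$. So for generic $\varphi$ and small $\varrho\ne0$, all the tips get distinct first coordinates.

We now use the new coordinates. Rescale $H_a$, and replace $T_a$ by a combination of $T_a$ and $H_a$, to restore the forms
$$H_a=\beta+\tau_a\alpha+(\text{affine in }t,u),\qquad T_a=\alpha+(\text{affine in }t,u).$$
The planes and hubs are unchanged, and the constants $\tau_a$ and $m_a\ne0$ change arbitrarily little. Properties (6), (A), (B) and transversality persist.

### 4.3 Selecting the rows

A spoke belonging to $a$ and $a'$ is *rising* for $a$ if $\tau_{a'}>\tau_a$, and *falling* for $a$ if $\tau_{a'}<\tau_a$. In an $i$-row, $\tau_{a'}-\tau_a$ has the sign of $\sigma_1\cdots\sigma_{i-1}(a_i'-a_i)$. Put $s_i=\sigma_1\cdots\sigma_i$. Then, in the $i$-row of $a$:

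- the right spoke is rising for $a$ exactly when $s_i=1$;
- if $0<a_i<n-1$, the left spoke is rising for $a$ exactly when $s_i=-1$.

For each $a$, walk from the root of the tree to a leaf, going right at node $i$ if $s_i=1$ and left otherwise. Call the $r$ visited nodes *active* for $a$. Whether $i$ is active depends only on $a_1,\dots,a_{i-1}$, so the answer is the same throughout an $i$-row.

**We keep only the hubs, spokes and tips of the $i$-rows for which $i$ is active.** There remain $rn^{K-1}$ hubs, $rn^K$ spokes and $rn^K$ tips.

Each $a$ now has $r$ chains of the form left tip, hub, right tip. Order them by their $t$-coordinates. There are $r$ *gaps*: one between each two consecutive chains, and a closing gap from the last right tip to the first left tip. Call a gap *bad* if the spokes at both of its ends are rising for $a$.

An active non-leaf node with $s_i=1$ lies to the left of the active leaf, and one with $s_i=-1$ lies to its right. So the signs $s_i$ of the active nodes change at most once from left to right. Counting the closing gap as well, $a$ has at most
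$$2+\#\{\text{active }i: a_i\in\{0,n-1\}\}$$
bad gaps. The total number $N_{\rm bad}$ of bad gaps therefore satisfies
$$N_{\rm bad}\le2n^K+2rn^{K-1}.\tag{7}$$

### 4.4 Completing the faces

We fill the gaps of $a$ with vertices of $\Sigma_a$ that lie over the parabola. Below, "beyond" means in the direction $y$ of (B), and distances are measured in the coordinate $t$.

First, in each bad gap choose one of its two tips, and add an *auxiliary vertex* at distance $\delta_0$ beyond it. Fix $\delta_0>0$ much smaller than the distances between tips. By (A) and (B), we may assume that an auxiliary vertex of $a$ has $H_{a'}>0$ for all $a'\neq a$.

Second, add an *ear vertex* at distance $\delta$ beyond each auxiliary vertex of $a$, and beyond each tip whose spoke is falling for $a$. The parameter $\delta>0$ will be chosen last.

Join the vertices of $a$ in the order of their $t$-coordinates, and join the last to the first. The edges of length $\delta$ ending at ear vertices are the *out-edges*. All other edges, apart from the spokes, are the *in-edges*. Each gap becomes a path of one of the following forms.

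| spokes at the two ends | path |
|---|---|
| falling, rising | out, in |
| falling, falling | out, in, out |
| rising, rising | in, out, in |

Each spoke is rising for one of its indices and falling for the other. So every vertex other than a hub lies on one in-edge and one out-edge. No edge joins two tips. By (A) and (B), for small $\delta$ the function $H_a$ is positive at all vertices that do not belong to $a$.

**Convexity.** We check that each edge of the polygon of $a$ has all its other vertices strictly on one side. For a spoke shared with $a'$, use $H_{a'}$. For a boundary edge $e$ whose endpoints have first coordinates $t_1,t_2$, use
$$\ell_e=\pm\big(u-(t_1+t_2)t+t_1t_2\big)=\pm\big(u-t^2+(t-t_1)(t-t_2)\big).$$
We take the minus sign only for the edge joining the last vertex to the first. For the other boundary edges, positivity at the remaining vertices is immediate. For that edge it is immediate over the parabola. At a hub, $u-t^2$ is close to 2, whereas $(t-t_1)(t-t_2)<-5$ because $r\ge2$.

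Thus each $a$ gives a convex face, and (M1) holds. The non-boundary vertices are the hubs, and
$$\mathsf b=2rn^K+2N_{\rm bad},\qquad \mathsf e=rn^K+\mathsf b.$$
With (7), these are the counts in Proposition 6.

### 4.5 The field $\xi$ and the functions $D_v$

At a tip $v$, define $\xi_v$ by adding to the vector of its hub the multiple of the spoke that makes $\pi\xi_v$ tangent to the parabola. Then (6) holds at $v$ for both of its faces $a,a'$. So for some number $\rho$,
$$\xi_v=\rho\,y_a+m_a(0,0,1,-\tau_a).$$
Applying $dH_{a'}$ gives
$$0=\rho\,dH_{a'}(y_a)+m_a(\tau_{a'}-\tau_a).$$
By (B), $\rho/m_a$ is positive if the spoke is falling for $a$, and negative if it is rising.

For each boundary edge $e$ of a face $a$, put
$$N_e=\ell_e+\kappa_eT_a,$$
with $\kappa_e$ chosen as follows. If $e$ contains a tip $v$, require $dN_e(\xi_v)=0$; that is, $\kappa_e=-\rho\,d\ell_e(y)/m_a$. Otherwise put $\kappa_e=\delta$ for an out-edge and $\kappa_e=-1$ for an in-edge. Since $d\ell_e(y)<0$ at a tip of $e$, we get:

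- for out-edges, $\kappa_e>0$ and $\kappa_e=O(\delta)$;
- for in-edges, $\kappa_e$ tends to a negative limit as $\delta\to0$.

Let $v$ be an auxiliary or ear vertex of $a$, with out-edge $e$ and in-edge $e'$. Define $\xi_v$ by (6) and
$$dN_e(\xi_v)=dN_{e'}(\xi_v)=0.$$
The four linear forms involved are independent. They stay independent as $\delta\to0$, since the line $\ell_e=0$ tends to a tangent of the parabola, and $\ell_{e'}=0$ tends to a secant through the same point.

The field $\xi$ is parallel along the spokes by construction. Along a boundary edge $e$ of $a$, the forms $dH_a,dT_a,dN_e$ take equal values at both ends, and their common kernel is the direction of $e$. So $\xi$ is parallel. Conditions (M2) and (M3) now follow from (6), and we have a mesh. Also $\pi\xi_v\ne0$ at each boundary vertex, since $d\ell_e(\xi_v)=-\kappa_em_a\neq0$ for $v\in e$.

At a tip $v$ with first coordinate $t_0$, put $D_v=u-2t_0t+t_0^2$. This *tangent function* exposes $\{v\}$. At an auxiliary or ear vertex $v$, with edges $e,e'$ as above, put
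$$D_v=N_e+\frac{\kappa_e}{|\kappa_{e'}|}N_{e'}=\ell_e+\frac{\kappa_e}{|\kappa_{e'}|}\ell_{e'}.$$
This function is positive at the other end of $e$. As $\delta\to0$, it tends to the tangent function at the point to which $e$ shrinks. No vertex outside $e$ has a projection tending to that point. So $D_v$ exposes $\{v\}$ and has positive $u$-coefficient.

In both cases,
$$D_v=N_e+O(\delta),\qquad\text{where $e$ is the out-edge at $v$}.\tag{8}$$

For an out-edge $e$ of $a$, define
$$B_e=N_e-\sqrt\delta\,H_a.$$
It also tends to the tangent function, so it exposes $e$. Its $\beta$-coefficient is negative. Moreover $E_e=N_e$ has $\alpha$-coefficient $\kappa_e>0$, which is (S4).

### 4.6 The fields $\chi$ and the in-edges

For a point $q\in\mathbb R^4$, define a field $\chi(q)$ and numbers $\nu_{e'}(q)$ as follows.

- At a hub, put $\chi_v(q)=q-p_v$.
- At a tip with out-edge $e$, add to $q-p_v$ the multiple of the spoke that gives $dB_e(\chi_v(q))=0$. This is possible by transversality.
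- For an in-edge $e'$, put $\nu_{e'}(q)=dN_{e'}(\chi_v(q))$ if $e'$ contains a tip $v$, and $\nu_{e'}(q)=-1$ otherwise.
- At an auxiliary or ear vertex of $a$, with out-edge $e$ and in-edge $e'$, let $\chi_v(q)$ be the vector on which
$$dH_a=H_a(q),\qquad dT_a=T_a(q),\qquad dB_e=0,\qquad dN_{e'}=\nu_{e'}(q).$$

The first two of these four equations hold at every vertex of $a$. As in §4.5, it follows that $\chi(q)$ is parallel. Both $\chi(q)$ and $\nu_{e'}(q)$ are affine in $q$, and both converge as $\delta\to0$. We mark limits as $\delta\to0$ by a superscript $0$.

Let $o_a$ be the centroid of the hubs of $a$. No other index shares two hubs with $a$, and $r\geq2$. So (A) gives $H_{a'}(o_a)>0$ for all $a'\ne a$.

We claim that
$$\nu^0_{e'}(o_a)<0\quad\text{for every in-edge $e'$ of $a$}.\tag{9}$$
This needs proof only when $e'$ contains a tip $v$. Let $a'$ be the other face at $v$. The forms $dH_a$, $dT_a$ and $dD_v$ vanish on $\chi^0_v(o_a)$, so this vector is a multiple of $y_a$. The form $dH_{a'}$ takes the value $H_{a'}(o_a)>0$ on it, so the multiple is positive by (B). Since $d\ell^0_{e'}(y)<0$, (9) follows.

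The groups of the seed are the sets of in-edges of the individual faces. For a small $\eta>0$, put
$$q_a=o_a+\eta\,\mathbf e_\beta,\qquad \chi^a=\chi(q_a).$$
Then $H_a(q_a)=\eta$, and $H_{a'}(q_a)>H_{a'}(o_a)>0$ for $a'\ne a$. For an in-edge $e'$ of $a$, define
$$B_{e'}=N_{e'}+M_{e'}H_a,\qquad M_{e'}=-\nu_{e'}(q_a)/\eta.$$
At both ends of $e'$, the function $B_{e'}$ vanishes, and $dB_{e'}$ vanishes on $\xi$ and on $\chi^a$.

By (9), $M^0_{e'}\to+\infty$ as $\eta\to0$. Fix $\eta$ so small that, for every in-edge $e'$ of every face $a$, we have $M^0_{e'}>0$ and:

1. $B^0_{e'}>0$ at every hub, tip and auxiliary vertex not belonging to $a$;
2. $dB^0_{e'}(y_{a'})>0$ at every tip shared by $a$ and another face $a'$;
3. $\nu^0_{e'}(q_{a'})+M^0_{e'}H_a(q_{a'})>0$ for all $a'\ne a$.

This is possible because in each inequality the coefficient of $M^0_{e'}$ is bounded below by a positive constant, while the other term stays bounded. For the second inequality this uses (B).

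Now take $\delta$ sufficiently small. We check that $B_{e'}$ exposes $e'$. At the other vertices of $a$, it equals $\ell_{e'}>0$. By (1.), it is positive at every vertex outside $a$, except possibly at an ear vertex of another face $a'$ next to a tip $v$ of $a$. At such an ear vertex its value is
$$B_{e'}(p_v)+\delta\big(dB^0_{e'}(y_{a'})+o(1)\big).$$
This is positive by (2.), because $B_{e'}(p_v)=\ell_{e'}(p_v)\ge0$.

The $\beta$-coefficient of $B_{e'}$ is $M_{e'}>0$, which completes (S1).

For (S2), we have $dH_a(\chi^{a'})=H_a(q_{a'})>0$ on the face $a$, for all $a'$. The required equalities hold by construction, and the remaining inequalities follow from (3.).

Finally, let $v$ be a boundary vertex whose out-edge $e$ lies in the face $a$. Since $dB_e(\chi_v^{a'})=0$, equation (8) gives
$$dD_v(\chi^{a'}_v)=\sqrt\delta\,H_a(q_{a'})+O(\delta)>0$$
for every $a'$. This completes (S3) and proves Proposition 6. ∎

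## 5. Proof of Theorem 1

Let $r=n\to\infty$ through even values in Proposition 6. The seeds satisfy
$$\frac{(\mathsf i_W,\ \mathsf e_W,\ \mathsf f_W+\mathsf b_W/4)}{rn^K}\longrightarrow\Big(0,\ 3,\ \frac12\Big).$$
By Proposition 5, there are closed meshes with $\mathsf v/\mathsf f\to0$ and $\mathsf e/\mathsf f\to6$. Apply Lemma 2 to each of them, with $m$ sufficiently large. This gives 4-polytopes with $f_3\to\infty$ and
$$(f_0,f_1,f_2,f_3;f_{03})/f_3\longrightarrow(0,6,7,1;24).$$
Their fatness tends to $13$ and their complexity tends to $24$. ∎
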